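\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[square,sort]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{Best-of-Both-Worlds Fairness for Mixed Goods and Chores:\\
Polynomial Time, Cake, and the Limits of Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
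\maketitle

\begin{abstract}
Indivisible goods and chores can always be divided among $n$ agents with additive valuations by a lottery that is \emph{envy-free (EF)} ex ante and \emph{envy-free up to one item (EF1)} ex post.
We strengthen this recent theorem in two directions and rule out a third.
First, such a lottery, with at most $n^2-n+1$ outcomes, can be computed in polynomial time.
Second, when a cake is divided along with the items, ex-ante EF is compatible with ex-post \emph{envy-freeness for mixed resources (EFM)}, unless some item is a chore to everyone and everyone values the entire resource negatively.
This settles the case of mixed divisible and indivisible goods, which was previously known for two agents.
Third, additivity cannot be dropped: for every $n\ge3$, ex-ante EF and ex-post EF1 are incompatible for $n+1$ chores with submodular costs that are arbitrarily close to additive.
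\end{abstract}

\section{Introduction}

A division of resources is \emph{envy-free (EF)} if nobody would rather have someone else's share.
Indivisible items may admit no such division, and there are two standard remedies.
One is to settle for \emph{envy-freeness up to one item (EF1)} \citep{LMMS04,Budish11}.
The other is to draw the allocation at random and ask for envy-freeness in expectation.
\citet{AFSV24} showed that, for additive valuations over goods, a single lottery can do both: it is EF \emph{ex ante} and EF1 \emph{ex post}.
Guarantees of this kind are called \emph{best-of-both-worlds (BoBW)} guarantees.

Many division problems involve more than indivisible goods.
An estate, for example, may contain debts, objects that one heir wants and another would pay to avoid, and divisible assets such as land or cash.
\citet{ABLMSTW26} recently extended the BoBW theorem to \emph{mixed goods and chores}, where each agent may value each indivisible item with either sign.
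Their construction takes exponential time, and they left open both efficient computation and the case of non-additive valuations.
\citet{PV26} then gave a second proof by linear programming duality, which is also not efficient.

Neither proof treats divisible assets, traditionally modeled as a \emph{cake}.
In that model the analogue of EF1 is \emph{envy-freeness for mixed resources (EFM)} \citep{BLLLL21,ALMS26}.
It asks that nobody envy an agent who receives cake, and that all other comparisons satisfy EF1.
Even when all items are goods, the compatibility of ex-ante EF and ex-post EFM has been established only for two agents \citep{BLLLT24}.
We therefore ask:
\begin{quote}
\itshape
Can a lottery that is ex-ante EF and ex-post EF1 be computed efficiently for mixed goods and chores? Does the guarantee survive the addition of a cake, or the loss of additivity?
\end{quote}

\subsection{Our Results and Technical Overview}

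Our first result makes the theorem of \citet{ABLMSTW26} efficient on all instances.

\begin{theorem}\label{thm:poly}
There is a polynomial-time algorithm that, given mixed goods and chores and $n$ agents with additive valuations, outputs an ex-ante EF lottery over at most $n^2-n+1$ EF1 allocations.
\end{theorem}

The algorithm lists the allocations together with their exact probabilities.
The existence of a lottery with this support size is due to \citet{PV26}.
Our second result adds a cake.

\begin{theorem}\label{thm:cake}
Consider mixed goods and chores together with a cake, and $n$ agents with additive valuations.
Suppose that no item is negatively valued by all agents, or that some agent has non-negative value for the entire resource (all items and the cake).
Then there is an ex-ante EF lottery over at most $n^2-n+1$ EFM allocations.
In particular, ex-ante EF and ex-post EFM are always compatible for mixed divisible and indivisible goods.
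\end{theorem}

One would like Theorem~\ref{thm:cake} to hold with no hypothesis on the items.
We have neither proved nor refuted this; Section~\ref{sec:discussion} explains where our argument stops.
Our third result answers the question about non-additive valuations negatively, already for chores alone.

\begin{theorem}\label{thm:negative}
For every $n\ge3$ and $\delta\in(0,1]$, there is an instance with $n$ agents and $n+1$ chores in which no lottery is both ex-ante EF and ex-post EF1.
The cost functions are monotone and submodular, and all marginal costs lie in $[1-\delta,1]$.
\end{theorem}

\subsubsection{Technical Challenges}

The construction of \citet{ABLMSTW26} must correlate the recipients of the goods with the agents who receive an extra chore.
They express this as an exponential family of Hall-type inequalities and satisfy it through a minimax theorem.
In addition, when chores are few, their lottery ranges over exponentially many orderings of agents.

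A cake raises a different difficulty.
By the reduction of \citet{PV26}, it suffices to find, for every vector $\alpha$ of positive agent weights, a fair allocation that some prices make envy-free for the $\alpha$-weighted valuations.
Handing out cake without creating envy, however, calls for a different weighting, namely the one under which all agents value the cake equally.
The two weightings generally favor different assignments.
Bundles must therefore change hands as cake is added, and an agent may move to a bundle that she likes less.
We have to preserve EF1 through such moves.

\subsubsection{Core Techniques}

\paragraph{Rounding a Single Circulation.}
We place the choice of each good's recipient inside the flow network that rounds the chores.
One decomposition of one circulation then produces the required correlation (Lemma~\ref{lem:rounding}).
This also gives a polynomial-time proof of the Hall-type decomposition theorem of \citet{ABLMSTW26}.

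\paragraph{A Market with Two Currencies.}
For Theorem~\ref{thm:cake}, we attach a real number to each bundle.
A negative number is a fictitious price, and a positive number is an actual share of the cake.
In an equilibrium of this market, bundles containing cake have no price, so nobody envies them.
The prices of the other bundles certify the condition needed for ex-ante EF.

We start from an equilibrium without cake in which each agent satisfies EF1 toward every bundle, including her own, \emph{even after paying her price} (Lemma~\ref{lem:prices}).
Cake can then be added without lowering anyone's utility net of prices (Lemma~\ref{lem:raise}).
Hence EF1 survives, however the bundles are reassigned.

\subsubsection{Outline of the Proofs}

Section~\ref{sec:bundling} packs items into bundles that behave like single goods, until every remaining chore outweighs all of these bundles together.
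Theorem~\ref{thm:poly} is proved in Section~\ref{sec:many} when at least $n$ chores remain, and in Section~\ref{sec:few} otherwise.
Sections~\ref{sec:cake} and~\ref{sec:negative} prove Theorems~\ref{thm:cake} and~\ref{thm:negative}, respectively.

\subsection{Related Work}

\subsubsection*{Fair Division of Mixed Resources}

EF1 allocations of mixed goods and chores always exist for additive valuations \citep{ACIW22}, and more generally for doubly monotone valuations \citep{BSV21}.
\citet{BLLLL21} introduced EFM and proved its existence for goods and a cake.
\citet{ALMS26} extended this to goods, chores and a cake by finding an EF1 allocation that subsidies can make envy-free.
For goods, such allocations come from the iterated matching algorithm of \citet{BDNSV20}, which we also use.
The technique of bundling items into meta-goods comes from \citet{ALMS26} and was developed further by \citet{ABLMSTW26} and \citet{LLTZ26}.

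\subsubsection*{Best-of-Both-Worlds Fairness}

Our algorithm keeps the overall design of \citet{ABLMSTW26}, including their two cases and their EF1 analysis.
What changes is the rounding, together with the control of the support size.
\citet{LLTZ26} treat mixed goods and chores with unequal entitlements.
They use a maximum-entropy argument to obtain ex-ante weighted EF with ex-post weighted envy-freeness up to one \emph{transfer}, a notion weaker than EF1 when entitlements are equal.

For mixed divisible and indivisible goods, \citet{BLLLT24} obtain ex-ante EF with ex-post EFM for two agents.
For $n$ agents, they obtain ex-ante proportionality with ex-post EFM when valuations are bi-valued or there are at most $n$ indivisible goods.
As an existence statement, Theorem~\ref{thm:cake} contains all three results; unlike them, it does not come with a polynomial-time algorithm.

Beyond additivity, \citet{FMNP24} obtain ex-ante $\frac12$-EF with ex-post EF1 for subadditive goods.
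\citet{PV26} give an instance with submodular goods in which no EF1 allocation can be made envy-free by subsidies.
That instance still has an ex-ante EF and ex-post EF1 lottery, and we know of no earlier instance with monotone costs that has none.

\section{Preliminaries}

Let $N=[n]=\{1,\dots,n\}$ be the set of agents, with $n\ge2$, and let $M$ be a set of $m$ indivisible items.
Agent $i$ has a valuation $v_i\colon 2^M\to\RR$ with $v_i(\emptyset)=0$.
Valuations are additive except in Section~\ref{sec:negative}, and rational in all statements about running time.
An item is an \emph{objective chore} if every agent values it negatively, and a \emph{subjective good} otherwise.
For $x\in\RR$, write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\paragraph{Allocation.}
An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles; a \emph{partial allocation} may leave items unassigned.
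In either case, the \emph{advantage vector} $d(A)\in\RR^{n(n-1)}$ has coordinates
\[
d_{ij}(A)=v_i(A_i)-v_i(A_j)\qquad(i\ne j).
\]
A \emph{lottery} is a finitely supported distribution over allocations.
It is \emph{ex-ante EF} if $\EE[d(A)]\ge0$ coordinatewise.
It has a property \emph{ex post} if every allocation in its support has that property.

\begin{definition}
An allocation $A$ is \emph{EF1} if, whenever $v_i(A_i)<v_i(A_j)$, some item $h\in A_i\cup A_j$ satisfies $v_i(A_i\setminus\{h\})\ge v_i(A_j\setminus\{h\})$.
\end{definition}

\paragraph{Cake.}
In Section~\ref{sec:cake} there is also a cake $C=[0,1]$.
On it, each $v_i$ is a finite, non-negative, non-atomic measure, and values add across items and cake.
Homogeneous divisible goods are a special case.
An allocation now also partitions $C$ into measurable pieces $C_1,\dots,C_n$, and advantages refer to the full shares $A_j\cup C_j$.

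\begin{definition}
An allocation is \emph{EFM} if, whenever $v_i(A_i\cup C_i)<v_i(A_j\cup C_j)$, we have $C_j=\emptyset$ and some item $h\in A_i\cup A_j$ satisfies $v_i((A_i\setminus\{h\})\cup C_i)\ge v_i(A_j\setminus\{h\})$.
\end{definition}

This is the stronger of the two usual versions of EFM, as it forbids envy toward $j$ even when $C_j$ is worthless to $i$.

\subsection{Probabilistic Serial Rule}\label{sec:ps}

Let $Y$ be a set of \emph{objects}, each of which is a set of items or an empty \emph{null} object.
Let $\rho\in[0,1]$ satisfy $n\rho\le|Y|$.
In the rule of \citet{BM01}, each object has unit mass, and every agent eats her favorite unexhausted object at unit speed, breaking ties by a fixed order.
Stopping at time $\rho$ gives a matrix $X\in[0,1]^{N\times Y}$, computable in polynomial time.
Its rows sum to $\rho$ and its columns sum to at most $1$.
Since each agent always eats a best available object, we have:
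\begin{itemize}
\item[(E1)] $\sum_yX_{iy}v_i(y)\ge\sum_yX_{jy}v_i(y)$ for all agents $i,j$;
\item[(E2)] if $X_{iy}>0$ and column $y'$ sums to less than $1$, then $v_i(y)\ge v_i(y')$.
\end{itemize}

\subsection{Decomposing and Pruning Lotteries}

The following standard fact combines the integrality of network flows with the algorithmic form of Carath\'eodory's theorem \citep{GLS88}.
See \citet{BCKM13} for its use in random assignment.

\begin{lemma}\label{lem:flow}
A rational circulation $f$ in a directed graph can be written, in polynomial time, as a convex combination of integral circulations $g$ with $\lfloor f(a)\rfloor\le g(a)\le\lceil f(a)\rceil$ on every arc $a$.
\end{lemma}

Our lotteries are built in stages.
As in \citet{AFSV24}, we keep the support small by pruning it after each stage.

\begin{lemma}\label{lem:prune}
Consider a random process that reaches an allocation within polynomially many stages.
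Suppose that its states have polynomial size, and that the possible successors of a state can be listed in polynomial time.
Suppose also that a polynomial-time computable map $\Psi$ from states to $\mathbb{Q}^{n(n-1)}$ satisfies:
\begin{enumerate}
\item $\Psi\ge0$ at the initial state;
\item $\EE[\Psi(\text{next state})\mid s]\ge\Psi(s)$ at every non-final state $s$;
\item $\Psi(A)=d(A)$ at every final state $A$.
\end{enumerate}
Then an ex-ante EF lottery over at most $n^2-n+1$ final states can be computed in polynomial time.
\end{lemma}

\begin{proof}
We maintain a set $\mathcal S$ of at most $n^2-n+1$ states for which the system
\[
\lambda\ge0,\qquad\sum_{s\in\mathcal S}\lambda_s=1,\qquad\sum_{s\in\mathcal S}\lambda_s\Psi(s)\ge0
\]
is feasible.
By condition~1, we may start with the initial state alone.
In each step, replace every non-final state by all of its successors.
The system remains feasible by condition~2.
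Compute a vertex of it by linear programming, and discard the states of weight zero.
There are only $n(n-1)+1$ constraints besides $\lambda\ge0$, so at most that many states remain.

Each linear program depends only on the vectors $\Psi(s)$ and not on earlier weights, so its size is polynomial.
Once all states are final, condition~3 shows that $\lambda$ is ex-ante EF.
\end{proof}

\section{Bundling Preprocessing}\label{sec:bundling}

\begin{definition}
A nonempty set $G\subseteq M$ is \emph{desirable} if $v_i(G)\ge0$ for some agent $i$.
A desirable set $G$ is an \emph{atom} if, for every agent $i$ with $v_i(G)>0$, some $e\in G$ satisfies $v_i(G\setminus\{e\})\le0$.
\end{definition}

Atoms are a variant of the good-minimal meta-goods of \citet{ABLMSTW26}.
A single subjective good is an atom.
For the purposes of EF1, any atom can be treated as one item.

\begin{lemma}\label{lem:unpack}
Let $G\subseteq B\subseteq M$, where $G$ is an atom or is empty.
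If $v_i(B\setminus G)\le x<v_i(B)$, then $v_i(B\setminus\{e\})\le x$ for some $e\in G$.
\end{lemma}

\begin{proof}
The hypothesis gives $v_i(G)>0$.
Choose $e\in G$ with $v_i(G\setminus\{e\})\le0$.
Then $v_i(B\setminus\{e\})\le v_i(B\setminus G)\le x$.
\end{proof}

\begin{lemma}\label{lem:split}
Every desirable set can be partitioned into atoms in polynomial time.
\end{lemma}

\begin{proof}
Suppose $G$ is desirable but is not an atom.
Then some agent $i$ has $v_i(G)>0$ and $v_i(G\setminus\{e\})>0$ for all $e\in G$.
Choose $e\in G$ with $v_i(e)>0$, split off the atom $\{e\}$, and continue with the desirable set $G\setminus\{e\}$.
\end{proof}

The next statement is essentially that of \citet{LLTZ26}; we include a short proof.

\begin{proposition}\label{prop:bundling}
In polynomial time, $M$ can be partitioned into a family $\cG$ of atoms and a set $Z$ of objective chores such that
\begin{equation}\label{eq:small}
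v_i(c)+\sum_{G\in\cG}v_i(G)^+<0\qquad\text{for all }i\in N\text{ and }c\in Z.
\end{equation}
\end{proposition}

\begin{proof}
Initially, let $\cG$ consist of the single subjective goods, and let $Z$ contain all objective chores.
Suppose \eqref{eq:small} fails for $i$ and $c$.
Then $c$ and the atoms that $i$ values non-negatively together form a desirable set.
Remove them from $Z$ and $\cG$, split their union by Lemma~\ref{lem:split}, and add the resulting atoms to $\cG$.
Each such step shrinks $Z$, so there are at most $m$ steps.
\end{proof}

We fix such a partition throughout the next two sections.

\section{First Case: At Least \texorpdfstring{$n$}{n} Objective Chores}\label{sec:many}

Suppose that $|Z|=kn+r$ with $k\ge1$ and $0\le r<n$.
Starting from $\cG$, repeatedly replace two sets by their union whenever some agent values both non-negatively.
This produces desirable sets $F_1,\dots,F_\ell$ whose \emph{interest sets}
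\[
T_j=\{i\in N:v_i(F_j)\ge0\}
\]
are nonempty and pairwise disjoint.
Each $F_j$ is a union of atoms, so \eqref{eq:small} gives
\begin{equation}\label{eq:small2}
v_i(F_j)+v_i(c)<0\qquad\text{for all }i\in N,\ j\in[\ell],\ c\in Z.
\end{equation}
Exactly $r$ agents will receive an extra chore.
We want $F_j$ to go to a uniformly random member of $T_j$, who should have an extra chore whenever any member of $T_j$ does.

\subsection{Rounding with Designated Recipients}

\begin{lemma}\label{lem:rounding}
Let $r\in\{0,\dots,n\}$ and $\rho=r/n$.
Let $X\in[0,1]^{N\times Y}$ be a rational matrix whose rows sum to $\rho$ and whose columns sum to at most $1$.
Let $T_1,\dots,T_\ell\subseteq N$ be nonempty and pairwise disjoint, where $\ell\ge0$.
In polynomial time, one can list a distribution over tuples $(\mu,w_1,\dots,w_\ell)$, where $\mu$ is a matching of size $r$ between $N$ and $Y$, such that:
\begin{enumerate}
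\item[(a)] $\PP((i,y)\in\mu)=X_{iy}$ for all $i\in N$ and $y\in Y$;
\item[(b)] each $w_j$ is uniformly distributed on $T_j$;
\item[(c)] if $\mu$ matches some agent of $T_j$, then it matches $w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma_j=\min\{\rho,1/|T_j|\}$.
Let $\sigma(i)=\sigma_j$ if $i\in T_j$, and let $\sigma(i)=0$ if $i$ lies in no $T_j$.
Take nodes $s$ and $z$, a node $\tau_j$ for each $j\in[\ell]$, two nodes $i$ and $i'$ for each agent, and a node for each $y\in Y$.
The following values form a circulation:
\begin{gather*}
f(s,\tau_j)=\sigma_j|T_j|,\qquad f(\tau_j,i)=\sigma_j\quad(i\in T_j),\qquad f(s,i)=\rho-\sigma(i),\\
f(i,i')=\rho,\qquad f(i',y)=X_{iy},\qquad f(y,z)=\sum_iX_{iy},\qquad f(z,s)=r.
\end{gather*}
All values except the last lie in $[0,1]$.
Draw an integral circulation $g$ from the decomposition in Lemma~\ref{lem:flow}.
The arcs $(i',y)$ that carry a unit of $g$ form a matching $\mu$ of size $r$, and (a) holds because $\EE[g]=f$.

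If $g(s,\tau_j)=1$, this unit continues to exactly one agent of $T_j$, whom we call $w_j$.
By flow conservation, she is matched.

If $g(s,\tau_j)=0$, then $\sigma_j|T_j|<1$, and so $\sigma_j=\rho$.
For each $i\in T_j$ we then have $f(s,i)=0$, and hence $g(s,i)=0$.
Thus no agent of $T_j$ is matched.
In this case, let $w_j$ be the $(\lfloor\theta|T_j|\rfloor+1)$-th member of $T_j$, where $\theta$ is uniform on $[0,1)$, independent of $g$, and shared by all $j$.

Property (c) holds in both cases.
For (b), each $i\in T_j$ satisfies
\[
\PP(w_j=i)=\sigma_j+\frac{1-\sigma_j|T_j|}{|T_j|}=\frac1{|T_j|}.
\]
Finally, $\sum_j|T_j|\le n$, so varying $\theta$ yields at most $n$ tuples for each $g$.
\end{proof}

\begin{remark}
Let $K$ be the set of matched agents, and let $J\subseteq T_j$.
If $\emptyset\ne K\cap T_j\subseteq J$, then $w_j\in J$ by (c).
By (b), this event has probability at most $|J|/|T_j|$.
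These are exactly the Hall-type inequalities of \citet{ABLMSTW26}.
\end{remark}

An \emph{eating round of duration $\rho$} runs the rule of Section~\ref{sec:ps} until time $\rho$, draws $\mu$ by Lemma~\ref{lem:rounding}, and gives each matched agent her object.
By (a), exhausted objects are always matched, and an agent is only matched to an object that she has eaten from.
Therefore (E1) and (E2) give:
\begin{itemize}
\item[(R1)] the expected change in the advantage vector during the round is non-negative;
\item[(R2)] each matched agent weakly prefers her object to every object left unmatched.
\end{itemize}

\subsection{The Lottery}

The process has $k+1$ stages.
\begin{itemize}
\item In stage $0$, run an eating round of duration $r/n$ on $Z$, applying Lemma~\ref{lem:rounding} with the interest sets $T_1,\dots,T_\ell$. Give each $F_j$ to $w_j$.
\item In each of the stages $1,\dots,k$, run an eating round of duration $1$ on the remaining chores.
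\end{itemize}

\begin{lemma}\label{lem:many-ef1}
Every outcome of this process is an EF1 allocation.
\end{lemma}

\begin{proof}
All $kn+r$ chores are allocated.
Let $c_i^t$ be the chore that agent $i$ receives in stage $t$, and let $K$ be the set of agents who receive a chore in stage $0$.
By (R2), $v_i(c_i^s)\ge v_i(c_j^t)$ whenever $s<t$ and $c_i^s$ exists.
Let $W_i$ be the set among $F_1,\dots,F_\ell$ that agent $i$ receives, or $\emptyset$ if she receives none.
She receives at most one such set, and $v_i(W_i)\ge0$.

Fix agents $i\ne j$.
We show that $v_i(A_i\setminus\{c_i^k\})\ge v_i(A_j)$.
If $i\notin K$, then
\[
v_i(A_i\setminus\{c_i^k\})\ge\sum_{t=1}^{k-1}v_i(c_i^t)\ge\sum_{t=2}^kv_i(c_j^t)\ge v_i(A_j).
\]
The last step holds because $v_i(W_j)+v_i(c_j^1)<0$ by \eqref{eq:small2}, and $c_j^0$, if it exists, is a chore.

If $i\in K$, then
\[
v_i(A_i\setminus\{c_i^k\})\ge\sum_{t=0}^{k-1}v_i(c_i^t)\ge\sum_{t=1}^kv_i(c_j^t).
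\]
It remains to check that $j$'s share from stage $0$ has non-positive value to $i$.
If $j\in K$, this follows from \eqref{eq:small2}.
If $j\notin K$ and $W_j\ne\emptyset$, then by Lemma~\ref{lem:rounding}(c) the interest set of $W_j$ is disjoint from $K$.
It therefore does not contain $i$, and $v_i(W_j)<0$.
If $j\notin K$ and $W_j=\emptyset$, the share is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly} when $|Z|\ge n$]
Apply Lemma~\ref{lem:prune}, with $\Psi$ equal to the advantage vector of the current partial allocation.
Conditions~1 and~3 are immediate.
For condition~2, the chores contribute non-negatively in expectation by (R1).
So does each $F_j$, because it goes to a uniform member of $T_j$.
Indeed, an agent in $T_j$ values it non-negatively and is at least as likely to receive it as anyone else, while an agent outside $T_j$ values it negatively and never receives it.
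The resulting lottery is ex-post EF1 by Lemma~\ref{lem:many-ef1}.
\end{proof}

\section{Second Case: Fewer than \texorpdfstring{$n$}{n} Objective Chores}\label{sec:few}

Now let $Z=\{c_1,\dots,c_t\}$ with $0\le t<n$.
We use the lottery of \citet{ABLMSTW26} for this case, with eating rounds in its last phase, and show that it can be pruned.
\begin{itemize}
\item \emph{Phase one.} For $s=1,\dots,t$, choose a uniformly random agent among those not yet chosen. She receives $c_s$ and every unallocated atom that she values non-negatively.
\item \emph{Phase two.} While atoms remain, run an eating round of duration $1$, with all agents, on the remaining atoms and $n$ fresh null objects. Each agent ranks the null objects below all atoms that she values non-negatively.
\end{itemize}

The null objects cannot all be exhausted before time $1$, so nobody eats an atom that she values negatively.
Since atoms are desirable, some agent begins each round by eating an atom.
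That atom is exhausted by time $1$ and is therefore allocated.
Hence phase two has at most $m$ rounds.

\begin{lemma}\label{lem:few-ef1}
Every outcome of this process is an EF1 allocation.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, every agent values the bundle of a chosen agent negatively.
A chosen agent values every atom that reaches phase two negatively, so she values all other agents' bundles non-positively.
Her own bundle has non-negative value once her chore $c_s$ is removed.
Thus she satisfies EF1.

An unchosen agent $i$ receives only objects that she values non-negatively, so she does not envy any chosen agent.
Let $j$ be another unchosen agent, and let $G$ be the object that $j$ receives in the first round of phase two, with $G=\emptyset$ if there is no such round.
By (R2), agent $i$ weakly prefers her object in each round to $j$'s object in the next round; this is also true when the latter is null.
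Summing over rounds gives $v_i(A_i)\ge v_i(A_j\setminus G)$.
Lemma~\ref{lem:unpack} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly} when $|Z|<n$]
During phase one, let $\Psi$ be the conditional expectation of the advantage vector at the end of that phase.
During phase two, let $\Psi$ be the current advantage vector.
The two definitions agree when phase one ends.
Condition~2 of Lemma~\ref{lem:prune} holds with equality in phase one, and by (R1) in phase two.
Condition~3 is immediate.

To compute $\Psi$ after $s$ steps of phase one, let $R$ be the set of the $n-s$ unchosen agents.
Each unallocated chore of $Z$ goes to each member of $R$ with probability $1/|R|$.
For an unallocated atom $G$, the set $T_G=\{i:v_i(G)\ge0\}$ is nonempty and contained in $R$.
By symmetry, $G$ goes in phase one to each member of $T_G$ with probability
\[
\frac1{|T_G|}\left(1-\binom{|R|-|T_G|}{t-s}\bigg/\binom{|R|}{t-s}\right),
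\]
and it goes to nobody else.
By additivity, these probabilities determine $\Psi$ in polynomial time.

At $s=0$, each chore is equally likely to go to each agent.
Each atom $G$ is equally likely to go to each member of $T_G$, and goes to no other agent.
Hence $\Psi\ge0$ initially.
Lemmas~\ref{lem:prune} and~\ref{lem:few-ef1} now give the result.
\end{proof}

\section{Adding a Cake}\label{sec:cake}

Let $b_i=v_i(C)\ge0$, and let $\Delta$ be the set of probability vectors in $\RR^n$.
As in \citet{BLLLL21} and \citet{ALMS26}, we divide the cake in proportions on which all agents agree.
By the theorem of \citet{DS61}, for every $p\in\Delta$ there is a partition of $C$ with $v_i(C_j)=b_ip_j$ for all $i,j$.
Applying the theorem only to the positive coordinates of $p$ ensures that $C_j=\emptyset$ whenever $p_j=0$.

It therefore suffices to work with \emph{outcomes} $(A,p)$, where $A$ allocates the items and $p\in\Delta$.
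Write
\[
u_{ij}=v_i(A_j)+b_ip_j\qquad\text{and}\qquad d_{ij}(A,p)=u_{ii}-u_{ij}.
\]
Let $\cO$ be the set of outcomes such that, for all $i\ne j$, either $u_{ii}\ge u_{ij}$, or $p_j=0$ and some $h\in A_i\cup A_j$ satisfies $v_i(A_i\setminus\{h\})+b_ip_i\ge v_i(A_j\setminus\{h\})$.
Every outcome in $\cO$ yields an EFM allocation.
For fixed $A$, these conditions define a closed subset of $\Delta$, so $d(\cO)$ is compact.

\subsection{From Prices to Lotteries}

The next lemma is the reduction of \citet{PV26}.
They state it for finitely many allocations, so we repeat the argument for our compact set.

\begin{lemma}\label{lem:dual}
Suppose that for every $\alpha\in\RR_{>0}^n$ there are an outcome in $\cO$ and a vector $q\in\RR^n$ such that
\begin{equation}\label{eq:priced}
\alpha_iu_{ii}-q_i\ge\alpha_iu_{ij}-q_j\qquad\text{for all }i,j\in N.
\end{equation}
Then there is an ex-ante EF lottery over at most $n^2-n+1$ outcomes in $\cO$.
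\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, it suffices to show that the compact convex set $D=\operatorname{conv}d(\cO)$ meets the non-negative orthant.
Suppose it does not.
By strict separation, some $y\ge0$ satisfies $y\cdot x<0$ for all $x\in D$.
Since $D$ is compact, we may perturb $y$ so that all of its coordinates $y_{ij}$ are positive.

The continuous-time Markov chain with transition rates $y_{ij}$ is irreducible.
It therefore has a stationary distribution $\pi>0$, which satisfies $\sum_{j\ne i}\pi_iy_{ij}=\sum_{j\ne i}\pi_jy_{ji}$ for each $i$.
Apply the hypothesis with $\alpha_i=1/\pi_i$.
The advantage vector $d$ of the resulting outcome satisfies
\[
y\cdot d=\sum_{i\ne j}\pi_iy_{ij}\,\alpha_id_{ij}\ge\sum_{i\ne j}\pi_iy_{ij}(q_i-q_j)=0,
\]
a contradiction.
\end{proof}

\subsection{EF1 after Paying Prices}

We run the iterated matching algorithm of \citet{BDNSV20} and keep track of the dual prices.
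The key point is inequality~\eqref{eq:robust}, in which the price is subtracted on the left only.

\begin{lemma}\label{lem:prices}
Suppose $M$ is partitioned into atoms, and let $\alpha\in\RR_{>0}^n$.
There are an allocation $(B_1,\dots,B_n)$, prices $\bar q\in\RR_{\ge0}^n$, and sets $G_j\subseteq B_j$, each an atom or empty, such that for all $i,j\in N$, including $i=j$,
\begin{align}
\alpha_iv_i(B_i)-\bar q_i&\ge\alpha_iv_i(B_j)-\bar q_j,\label{eq:equilibrium}\\
\alpha_iv_i(B_i)-\bar q_i&\ge\alpha_iv_i(B_j\setminus G_j).\label{eq:robust}
\end{align}
\end{lemma}

\begin{proof}
If $M=\emptyset$, take all sets empty and $\bar q=0$.
Otherwise, proceed in rounds for as long as atoms remain.
The objects of a round are the remaining atoms and $n$ fresh null objects, and the pair $(i,y)$ has weight $\alpha_iv_i(y)$.
Among the maximum-weight matchings that match every agent, choose one that uses as many atoms as possible.
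Let $y_i^s$ be the object matched to agent $i$ in round $s$.

At least one atom is matched in each round.
Otherwise, an agent who values some remaining atom non-negatively could take it in place of her null object.
Hence the process ends, say after $L$ rounds, and some null object is unmatched in every round.

By linear programming duality for the assignment problem \citep{SS71}, round $s$ has prices $P^s(y)\ge0$ that vanish on unmatched objects and satisfy
\begin{equation}\label{eq:round}
U_i^s\coloneqq\alpha_iv_i(y_i^s)-P^s(y_i^s)\ge\alpha_iv_i(y)-P^s(y)
\end{equation}
for every agent $i$ and every object $y$ of the round.
Set
\[
B_j=\bigcup_{s=1}^Ly_j^s,\qquad\bar q_j=\sum_{s=1}^LP^s(y_j^s),\qquad G_j=y_j^1.
\]
Summing \eqref{eq:round} over $s$ with $y=y_j^s$ gives \eqref{eq:equilibrium}.

Taking $y$ to be an unmatched null object shows that $U_i^s\ge0$.
For $s<L$, the object $y_j^{s+1}$ is either null or an atom left unmatched in round $s$.
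In both cases $U_i^s\ge\alpha_iv_i(y_j^{s+1})$.
Therefore
\[
\alpha_iv_i(B_i)-\bar q_i=\sum_{s=1}^LU_i^s\ge\sum_{s=2}^L\alpha_iv_i(y_j^s)=\alpha_iv_i(B_j\setminus G_j).\qedhere
\]
\end{proof}

\subsection{Lowering Prices and Handing Out Cake}

The next lemma is a form of the money monotonicity of envy-free assignments due to \citet{ADG91}.
We give a direct proof.

\begin{lemma}\label{lem:raise}
Let $(a_{ij})\in\RR^{n\times n}$ and $\kappa\in\RR_{\ge0}^n$, and define $f_i(x)=\kappa_ix^+-x^-$.
Suppose that $t^0\in\RR_{\le0}^n$ satisfies $a_{ii}+t_i^0\ge a_{ij}+t_j^0$ for all $i,j$.
Then there are a vector $t\ge t^0$ with $\sum_jt_j^+=1$ and a permutation $\sigma$ of $[n]$ such that
\[
a_{i\sigma(i)}+f_i(t_{\sigma(i)})\ge a_{ij}+f_i(t_j)\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
First assume $\kappa>0$, so that each $f_i$ is strictly increasing.
For $x\in\Delta$, consider the continuous function $s\mapsto\sum_j(t_j^0+sx_j)^+$ on $[0,\infty)$.
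It vanishes at $0$, is unbounded, and is strictly increasing wherever it is positive.
Thus it equals $1$ at a unique point $s(x)>0$.
This point is at most $n(1+\max_j|t_j^0|)$, so by uniqueness it depends continuously on $x$.
Put $t(x)=t^0+s(x)x$, and let $D_i(x)$ be the set of indices $j$ that maximize $a_{ij}+f_i(t_j(x))$.

Consider pairs $(x,Q)$, where $x\in\Delta$ and $Q$ is an $n\times n$ row-stochastic matrix.
Map $(x,Q)$ to the set of pairs $(x',Q')$ such that
\begin{itemize}
\item $x'$ is supported on the columns of $Q$ that have the smallest sum, and
\item for each $i$, row $i$ of $Q'$ is supported on $D_i(x)$.
\end{itemize}
This correspondence has a closed graph and nonempty convex values.
By Kakutani's theorem, it has a fixed point $(x,Q)$.

Let $t=t(x)$, and let $S$ be the support of $x$.
For $i\in S$ and $j\notin S$, we have $t_i>t_i^0$ and $t_j=t_j^0$, so
\[
a_{ii}+f_i(t_i)>a_{ii}+t_i^0\ge a_{ij}+t_j^0=a_{ij}+f_i(t_j).
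\]
Hence the rows of $Q$ indexed by $S$ are supported on $S$, and the columns indexed by $S$ have total sum at least $|S|$.
Each of these columns has the smallest column sum, so every column of $Q$ sums to at least $1$.
It follows that $Q$ is doubly stochastic.
By Birkhoff's theorem, its support contains a permutation $\sigma$, which has the required property.

For general $\kappa\ge0$, apply the above with $\kappa_i+\varepsilon$ in place of $\kappa_i$, and let $\varepsilon\to0$.
The vectors $t$ satisfy $t_j^0\le t_j\le1$, so along some subsequence $t$ converges and $\sigma$ is constant.
All the conclusions pass to the limit.
\end{proof}

\begin{proposition}\label{prop:cake}
If $M$ can be partitioned into desirable sets, then there is an ex-ante EF lottery over at most $n^2-n+1$ EFM allocations.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, $M$ can be partitioned into atoms.
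Fix $\alpha\in\RR_{>0}^n$, and take $B_j$, $\bar q_j$ and $G_j$ from Lemma~\ref{lem:prices}.
By \eqref{eq:equilibrium}, Lemma~\ref{lem:raise} applies with
\[
a_{ij}=\alpha_iv_i(B_j),\qquad\kappa_i=\alpha_ib_i,\qquad t^0=-\bar q.
\]
Let $t$ and $\sigma$ be as in that lemma, and define
\[
A_j=B_{\sigma(j)},\qquad p_j=t_{\sigma(j)}^+,\qquad q_j=t_{\sigma(j)}^-.
\]
Then $p\in\Delta$ and $q\ge0$, and $a_{i\sigma(j)}+f_i(t_{\sigma(j)})=\alpha_iu_{ij}-q_j$ for all $i,j$.
Thus \eqref{eq:priced} holds.
By Lemma~\ref{lem:dual}, it remains to show that $(A,p)\in\cO$.

Suppose $u_{ii}<u_{ij}$.
Then \eqref{eq:priced} gives $q_j>q_i\ge0$.
So $t_{\sigma(j)}<0$ and $p_j=0$, which means that the envied agent has no cake and $u_{ij}=v_i(A_j)$.
Moreover,
\[
\alpha_iu_{ii}\ \ge\ \alpha_iu_{ii}-q_i\ \ge\ a_{ii}+f_i(t_i)\ \ge\ \alpha_iv_i(B_i)-\bar q_i\ \ge\ \alpha_iv_i(A_j\setminus G_{\sigma(j)}).
\]
The second inequality holds because $i$ weakly prefers bundle $\sigma(i)$ to bundle $i$ at $t$.
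The third uses $t_i\ge-\bar q_i$, and the fourth is \eqref{eq:robust}.
By Lemma~\ref{lem:unpack}, some $e\in A_j$ satisfies $u_{ii}\ge v_i(A_j\setminus\{e\})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cake}]
If there is no objective chore, then every singleton is desirable.
If $M\ne\emptyset$ and $v_i(M)\ge0$ for some $i$, then $M$ itself is desirable.
Proposition~\ref{prop:cake} covers both cases.

In the remaining case, $v_i(M)<0$ for all $i$, while $v_i(M)+b_i\ge0$ for some $i$.
Among the agents with $b_i>0$, let $h$ minimize $-v_i(M)/b_i$, and call the minimum $x$.
Then $0<x\le1$.
Give agent $h$ all items and an $x$ fraction of the cake, and share the rest of the cake equally among all $n$ agents.
The extra share of $h$ is worth $v_i(M)+b_ix$ to agent $i$.
This is zero for $i=h$ and non-positive for every other agent.
The allocation is therefore envy-free, and no randomization is needed.
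\end{proof}

\section{Beyond Additive Valuations}\label{sec:negative}

We describe chores by cost functions $\gamma_i=-v_i$.
In the instance below, EF1 forces whoever takes two chores to take her cheapest one.
The costs are chosen so that every such pair is more expensive for her than the other pairs.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let the chores be $a_0,a_1,\dots,a_n$, put $\varepsilon=\delta/(n+1)$, and define
\[
\gamma_i(S)=(1-\varepsilon)\,\II[a_i\in S]+(1-\delta)\,|S\setminus\{a_i\}|+\delta\,\II[S\setminus\{a_i\}\ne\emptyset].
\]
This is a weighted coverage function, so it is monotone and submodular.
Its marginal costs are $1-\varepsilon$, $1$ and $1-\delta$.
For agent $i$, the chore $a_i$ costs $1-\varepsilon$ and every other single chore costs $1$.
A pair costs her $2-\varepsilon$ if it contains $a_i$, and $2-\delta$ otherwise.

Let $A$ be an EF1 allocation.
Some agent $h$ has at least two chores, and her cost stays positive after any one of them is removed.
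Hence no bundle is empty.
It follows that $|A_h|=2$ and that all other bundles are singletons.
Furthermore, $a_h\in A_h$.
Otherwise, removing a chore from $A_h$ would leave her with cost $1$, while the bundle $\{a_h\}$ of another agent costs her only $1-\varepsilon$.

Let $E_i=\sum_{j\ne i}(\gamma_i(A_i)-\gamma_i(A_j))$ be the total envy of agent $i$.
There are three cases.
\begin{itemize}
\item For agent $h$, every singleton bundle costs $1$, so $E_h=(n-1)(1-\varepsilon)$.
\item If $i\ne h$ and $a_i\in A_h$, every singleton bundle costs $i$ exactly $1$, so $E_i=-(1-\varepsilon)$.
\item If $a_i\notin A_h$, then $i$'s own cost is at least $1-\varepsilon$, so
\[
E_i\ge(1-\varepsilon)-(2-\delta)-(n-2)\varepsilon=-(1-\varepsilon)+(\delta-n\varepsilon)=-(1-\varepsilon)+\varepsilon.
\]
\end{itemize}
At most one agent falls under the second case.
Summing over agents gives $\sum_iE_i\ge(n-2)\varepsilon>0$ for every EF1 allocation.
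An ex-ante EF lottery, however, has $\EE[E_i]\le0$ for all $i$.
It therefore cannot be supported on EF1 allocations.
\end{proof}

\begin{remark}
Supermodular costs also fail.
Take $\gamma_i(S)=|S|-\varepsilon\,\II[a_i\in S]+\delta\,\II[a_i\in S]\,|S\setminus\{a_i\}|$, which is monotone and supermodular.
The costs of single chores are unchanged, and the cost of every pair rises by $\delta$.
This changes neither the set of EF1 allocations nor the sum $\sum_iE_i$.
\end{remark}

\section{Discussion}\label{sec:discussion}

For additive valuations over mixed goods and chores, ex-ante EF and ex-post EF1 can be achieved together in polynomial time.
An arbitrarily small departure from additivity can make them incompatible.
The guarantee also extends to a cake, with EFM in place of EF1, under the hypothesis of Theorem~\ref{thm:cake}.

The main question we leave open is whether that hypothesis can be removed.
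By Proposition~\ref{prop:cake} and Theorem~\ref{thm:cake}, a counterexample would need a set of items that cannot be partitioned into desirable sets, and every agent would have to value the entire resource negatively.
Our proof relies on \eqref{eq:robust}, which certifies EF1 by a lower bound on the agent's utility, whichever bundle she holds.
With chores, the item to be removed lies in her own bundle.
Moving to a bundle of equal value that consists of smaller chores can then destroy EF1, so the partition would probably have to change as cake is added.
We also do not know how to compute the lottery of Theorem~\ref{thm:cake} in polynomial time.

Theorem~\ref{thm:negative} concerns chores, and it does not decide whether ex-ante EF and ex-post EF1 are compatible for monotone valuations over goods.
Finally, whether ex-post Pareto optimality can be added remains open even for additive goods; \citet{Aziz26} shows that it can for two agents.

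\end{document}
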